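\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[An optimal maximum principle for the thin film Muskat problem]{An optimal maximum principle for the thin film Muskat problem via a continuum of Liapunov functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
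An explicit family of Liapunov functionals, indexed by convex functions of one variable, is constructed for the thin film Muskat problem. They are shown to be non-increasing along every weak solution, in any space dimension. This yields a maximum principle for an explicit norm, an $L_1$--$L_\infty$ smoothing effect, and solutions for measure initial data. In two or more dimensions the maximum principle is optimal, and it identifies the best domain-independent constant in the $L_\infty$-estimate for the total height. For three fluid layers and an open set of parameters, no such constant exists.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^N$, $N\ge1$, be a bounded domain with smooth boundary. The heights $f$ and $g$ of two thin fluid layers in a porous medium, the lighter lying on top of the heavier, evolve according to the thin film Muskat problem \cite{EMM}
\begin{equation}\label{tfm}
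\partial_t f=\dv\big(f\nabla[(1+R)f+Rg]\big),\qquad \partial_t g=\mu R\dv\big(g\nabla[f+g]\big)\quad\text{in }(0,\infty)\times\Omega,
\end{equation}
with no-flux boundary conditions and non-negative initial data $u^{in}=(f^{in},g^{in})$. The parameters $R>0$ and $\mu>0$ are determined by the densities and the viscosities. With $u=(f,g)$, this is the case $(a,b,c,d)=(1+R,R,\mu R,\mu R)$ of
\begin{equation}\label{sys}
\partial_t u=\sum_{i=1}^N\partial_i\big(M(u)\partial_iu\big),\qquad M(X):=\diag(X)\bA,
\end{equation}
where
\begin{equation}\label{abcd}
\bA=\begin{pmatrix}a&b\\c&d\end{pmatrix},\qquad a,b,c,d>0,\qquad \kappa:=ad-bc>0.
\end{equation}

Global weak solutions to \eqref{tfm} were first built from an energy and an entropy, see \cite{ELM,LM13}, and these two functionals give no pointwise bound. Lauren\c cot and Matioc \cite{LM22} then found, for each integer $n\ge2$, a convex homogeneous polynomial of degree $n$ whose integral decreases along sufficiently regular solutions. They deduced that
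\begin{equation}\label{old}
\|(f+g)(t)\|_\infty\le\frac{1+R}{R}\,\|f^{in}+g^{in}\|_\infty,
\end{equation}
and constructed a weak solution with this property when $N=1$ and $u^{in}$ is bounded. In \cite{LM23} they extended the construction to \eqref{sys}--\eqref{abcd} and to all $N$, with the same constant for \eqref{tfm}. Three questions remain. Does every weak solution obey such a bound, and does it become bounded when its initial value is not? What is the best constant in \eqref{old}? Is there a similar estimate for more layers? This paper addresses all three.

We call $u$ a \emph{weak solution} to \eqref{sys} if $u(t)$ is non-negative and integrable for each $t\ge0$, $u(0)=u^{in}$, $u\in L_2((0,T),H^1(\Omega))$ for each $T>0$, and
\begin{equation}\label{weak}
\int_\Omega(u(t)-u^{in})\psi\dd x+\sum_{i=1}^N\int_0^t\!\!\int_\Omega M(u)\partial_iu\,\partial_i\psi\dd x\dd s=0,\qquad t\ge0,\ \psi\in C^1(\bar\Omega).
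\end{equation}
Neither boundedness nor an energy or entropy inequality is assumed.

To describe the functionals, set
\[
A(\theta):=a\theta+c(1-\theta),\qquad B(\theta):=b\theta+d(1-\theta),
\]
and let $J\supset[0,1]$ be the open interval on which $A$ and $B$ are both positive. For $\theta\in J$ and $X\in\R^2$, put
\[
m(\theta):=\frac1d\exp\int_0^\theta\Big(\frac cA-\frac bB\Big),\qquad y(\theta):=m(\theta)\big(A(\theta),B(\theta)\big),\qquad \ell_X(\theta):=\langle y(\theta),X\rangle .
\]
Let $\mathcal C$ be the set of convex functions $\phi:[0,\infty)\to[0,\infty)$ with $\phi(0)=0$ and $\int_0^1\phi(s)s^{-2}\dd s<\infty$. For $\phi\in\mathcal C$ and $X\in[0,\infty)^2$ we define
\begin{equation}\label{def}
\Phi_\phi(X):=\int_J\phi\big(\ell_X(\theta)\big)\frac{\mathrm d\theta}{(mAB)(\theta)},\qquad W(X):=\max_{0\le\theta\le1}\ell_X(\theta).
\end{equation}
Both functions are finite and convex, and $W$ is the restriction of a norm to the quadrant. Finally, let $L(r):=r\ln r-r+1$ and $S:=\diag(c,b)\bA$, a symmetric positive definite matrix.

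\begin{theorem}\label{T1}
Assume \eqref{abcd} and let $N\ge1$. Every weak solution $u=(f,g)$ to \eqref{sys} has the following properties.
\begin{itemize}
\item[(l1)] The entropy $\mathcal H(t):=\int_\Omega[cL(f(t))+bL(g(t))]\dd x$ is finite for $t\ge0$, and
\[
\mathcal H(t)+\int_0^t\!\!\int_\Omega\langle S\nabla u,\nabla u\rangle\dd x\dd s=\mathcal H(0).
\]
\item[(l2)] For each $\phi\in\mathcal C$, the function $t\mapsto\int_\Omega\Phi_\phi(u(t))\dd x\in[0,\infty]$ is non-increasing on $[0,\infty)$.
\item[(l3)] The function $t\mapsto\|W(u(t))\|_\infty\in[0,\infty]$ is non-increasing on $[0,\infty)$.
\item[(l4)] With $\cM:=\|f^{in}+g^{in}\|_1$ and a constant $C$ depending only on $\Omega$ and $\bA$,
\[
\|(f+g)(t)\|_\infty\le C\big(\cM+\cM^{2/(N+2)}\,t^{-N/(N+2)}\big),\qquad t>0.
\]
\end{itemize}
\end{theorem}

The choice $\phi(s)=s^p$ gives a functional equivalent to $\|u\|_p^p$ for every real $p>1$. For integer $p$ it gives, up to a factor, the polynomials of \cite{LM22,LM23}. Along solutions for which those are already known to decrease, (l3) may also be obtained by letting $p\to\infty$. The exponents in (l4) are the sharp ones for the porous medium equation, to which \eqref{sys} reduces when $g=0$.

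By (l3), a solution with $u^{in}\le Y$ componentwise stays in the set $\{W\le W(Y)\}$. Our second result states that no smaller closed set will do.

\begin{theorem}\label{T2}
Assume \eqref{abcd} and let $N\ge2$. Let $X,Y\in(0,\infty)^2$ satisfy $W(X)<W(Y)$, and let $\eta>0$. There are a bounded smooth domain $\Omega\subset\R^N$ and $u^{in}\in C^\infty(\bar\Omega,(0,\infty)^2)$ with $u^{in}\le Y$ such that every weak solution to \eqref{sys} satisfies $|u-X|<\eta$ on a subset of $(0,\infty)\times\Omega$ of positive measure.
\end{theorem}

The two theorems determine the best constant in \eqref{old}.

\begin{corollary}\label{C1}
Let $R>0$, $\mu>0$, and
\begin{equation}\label{K}
K:=\exp\int_0^1\ln\Big(1+\frac{\theta}{R[\theta+\mu(1-\theta)]}\Big)\dd\theta\in\Big(1,\frac{1+R}{R}\Big).
\end{equation}
Every weak solution to \eqref{tfm} with bounded initial data satisfies, for $t\ge0$,
\begin{equation}\label{new}
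\|(f+g)(t)\|_\infty\le\|Kf^{in}+g^{in}\|_\infty\le K\|f^{in}+g^{in}\|_\infty,\qquad \|f(t)\|_\infty\le\Big\|f^{in}+\frac{g^{in}}K\Big\|_\infty .
\end{equation}
For each $N\ge2$, $K$ is the smallest constant that can replace $(1+R)/R$ in \eqref{old} for all bounded smooth domains $\Omega\subset\R^N$.
\end{corollary}

For example, $K=e^{-1}(1+1/R)^{1+R}$ when $\mu=1$, and $K\to1$ as $\mu\to\infty$. The last inequality in \eqref{new} improves \cite[Corollary~1.3]{LM22} and removes its smallness assumption on $R\max\{1,\mu\}$. We do not determine the best constant for a prescribed domain, nor for $N=1$.

The smoothing effect also extends the existence results of \cite{LM22,LM23} from bounded data to measures.

\begin{theorem}\label{T3}
Assume \eqref{abcd}, let $N\ge1$, and let $u^{in}$ be a pair of non-negative finite measures on $\bar\Omega$ with total mass $\cM$. There is a function $u$ on $(0,\infty)\times\Omega$ such that $u(s+\cdot)$ is a bounded weak solution to \eqref{sys} for each $s>0$, the estimate \textup{(l4)} holds, and $u(t)\to u^{in}$ weakly in the sense of measures as $t\to0$.
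\end{theorem}

We finally consider three layers, with densities $\rho_1>\rho_2>\rho_3>0$ and viscosities $\mu_1,\mu_2,\mu_3>0$. Darcy's law with hydrostatic pressure leads to \eqref{sys} for $u=(u_1,u_2,u_3)$ and
\begin{equation}\label{three}
\bA=(a_{jk})_{1\le j,k\le3},\qquad a_{jk}:=\rho_{\max\{j,k\}}/\mu_j .
\end{equation}
For two layers the same formula gives \eqref{tfm} after a rescaling of time.

\begin{theorem}\label{T4}
Let $N\ge2$, let $\bA$ be given by \eqref{three}, and assume that
\begin{equation}\label{conc}
0<\frac{\mu_1-\mu_2}{\rho_1-\rho_2}<\frac{\mu_2-\mu_3}{\rho_2-\rho_3}<\frac{\mu_3}{\rho_3}.
\end{equation}
For each $\Lambda>0$ there are a bounded smooth domain $\Omega\subset\R^N$ and $u^{in}\in C^\infty(\bar\Omega,(0,\infty)^3)$ with $|u^{in}|\le1$ such that no weak solution to \eqref{sys} satisfies $|u|\le\Lambda$ a.e.\ in $(0,\infty)\times\Omega$.
\end{theorem}

Condition \eqref{conc} is open and holds for instance for the densities $(3,2,1)$ and the viscosities $(6,5,3)$. Thus \eqref{old} has no analogue for three layers in general. The theorem does not decide whether solutions are bounded on a fixed domain.

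\medskip

Let us describe the method and its origins. As in \cite{LM22}, we look for convex functions $\Phi$ such that $D^2\Phi\,M$ is symmetric. For two unknowns this is the linear hyperbolic equation that also governs the entropies of conservation laws \cite{Lax}. Chen, J\"ungel, and Zhang \cite{CJZ} recently solved it as a Goursat problem and obtained families of convex entropies for two-species cross-diffusion systems, including systems of Busenberg--Travis type. What we need here is a closed formula, valid on the whole closed quadrant, from which growth and coercivity can be read off. Formula \eqref{def} is modelled on the kinetic entropies of gas dynamics \cite{LPT}. The function $W$ is a convex Riemann invariant of $M$. The link between such functions and invariant regions goes back to \cite{CCS}; see \cite{BGZ,Bo} for recent uses of characteristic coordinates in other cross-diffusion systems. Since some of the $\Phi_\phi$ grow only like $|X|\ln|X|$, a renormalization argument in the spirit of \cite{DL} applies to all weak solutions, and a De~Giorgi iteration then gives (l4).

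Theorems~\ref{T2} and~\ref{T4} rest on a different observation. In a thin horn whose cross-section grows like $e^{x/\eps}$, the system \eqref{sys} is close to the hyperbolic system
\begin{equation}\label{hyp}
\partial_tU=M(U)\partial_xU,
\end{equation}
which transports $W$ without loss. Thin domain limits are classical \cite{HR}, and geometry has been used to turn diffusion into transport in work on the hot spots problem \cite{dD}. For two layers we modify an explicit solution to \eqref{hyp}. For three layers there is no Riemann invariant for the largest eigenvalue, and we exploit this to build smooth solutions with arbitrarily large amplification. Amplification by a different, resonant, mechanism is known for some $3\times3$ conservation laws \cite{JMR}.

Theorem~\ref{T1} is proved in Section~\ref{S2} and Theorem~\ref{T3} in Section~\ref{S3}. Section~\ref{S4} is devoted to the reduction to \eqref{hyp}, and Section~\ref{S5} to the remaining proofs. The properties of $W$ and $\Phi_\phi$ are established in Appendix~\ref{SA}, and the solutions to \eqref{hyp} are constructed in Appendix~\ref{SB}.

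\medskip

\noindent\textbf{Notation.} The norm of $L_p$ is $\|\cdot\|_p$, and we use the same symbols for spaces of scalar and vector-valued functions. For a matrix $P$, we set $\langle P\nabla u,\nabla u\rangle:=\sum_i\langle P\partial_iu,\partial_iu\rangle$. We write $\alpha\lesssim\beta$ for $\alpha\le C\beta$, and $\alpha\asymp\beta$ when also $\beta\lesssim\alpha$. Unless stated otherwise, $C$ depends only on $\bA$ and $\Omega$.

\section{Liapunov functionals for weak solutions}\label{S2}

\subsection{A chain rule}

In this subsection and in Section~\ref{S4}, $\bA$ is any $n\times n$ matrix with positive entries such that $S=\diag(\pi)\bA$ is symmetric and positive definite for some $\pi\in(0,\infty)^n$. This covers \eqref{abcd}, with $\pi=(c,b)$, and \eqref{three}, with $\pi=(\mu_1,\mu_2,\mu_3)$.

\begin{lemma}\label{chain}
Let $u$ be a weak solution to \eqref{sys} and let $\Phi\in C^2([0,\infty)^n)$ be non-negative. Assume either that $u$ is bounded, or that $D^2\Phi\,M$ and $|D\Phi(X)|/\ln(2+|X|)$ are bounded. Then $\Phi(u(t))$ is integrable for all $t\ge0$ and
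\begin{equation}\label{cr}
\int_\Omega\Phi(u(t))\dd x+\int_s^t\!\!\int_\Omega\langle D^2\Phi(u)M(u)\nabla u,\nabla u\rangle=\int_\Omega\Phi(u(s))\dd x,\qquad0\le s<t.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1.} Assume first that $\Phi$ has bounded support. This covers the case of bounded $u$. Let $G_\eps(x):=c_N\eps^{-N}\exp(-\sqrt{1+|x/\eps|^2})$ have integral one, and note that $|\nabla G_\eps|\le G_\eps/\eps$. For a function $h$ on $\Omega$, set $h^\eps:=G_\eps*(h\mathbf 1_\Omega)$ on $\R^N$. Put
\[
Z:=1^\eps>0,\qquad v:=u^\eps/Z,\qquad F_i:=M(u)\partial_iu .
\]
Taking $\psi=G_\eps(x-\cdot)$ in \eqref{weak} gives $Z\partial_tv=\sum_i\partial_iF_i^\eps$ in $\R^N$. Define $P,Q\ge0$ by
\[
P^2:=\eps^{-2}\int_\Omega G_\eps(x-x')|u(x')-v(x)|^2\dd x',\qquad Q^2:=(|\nabla u|^2)^\eps .
\]
Since $Z\partial_iv=\int_\Omega\partial_iG_\eps(x-x')(u(x')-v(x))\dd x'$ and $u$ is non-negative,
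\begin{equation}\label{gv}
|\nabla v|\le Z^{-1/2}P,\qquad|\nabla v|\le2|v|/\eps .
\end{equation}
In particular $D\Phi(v)$ is bounded and Lipschitz continuous in $x$. As $F_i^\eps\in L_1((s,t),W^1_1(\R^N))$, we obtain
\begin{equation}\label{moll}
\int_{\R^N}Z\big[\Phi(v(t))-\Phi(v(s))\big]\dd x=-\sum_i\int_s^t\!\!\int_{\R^N}\langle D^2\Phi(v)\partial_iv,F_i^\eps\rangle .
\end{equation}
The splitting $M(u(x'))=M(v(x))+M(u(x')-v(x))$ gives $|F_i^\eps|\lesssim|v|Z^{1/2}Q+\eps PQ$. By \eqref{gv}, $|\nabla v||F_i^\eps|\lesssim|v|PQ$, so the last integrand in \eqref{moll} is bounded by $C(\Phi)PQ$.

Let $\tilde u$ be an $H^1(\R^N)$-extension of $u$. Since $v(x)$ is the mean of $u$ for the weight $G_\eps(x-\cdot)$, replacing it by $\tilde u(x)$ can only increase $P$. Hence $\|P\|_{L_2(\R^N)}\lesssim\|u\|_{H^1}$. Moreover, $Q\to|\nabla u|\mathbf 1_\Omega$ in $L_2((s,t)\times\R^N)$ as $\eps\to0$. Therefore $PQ$ is equi-integrable, and its integral over $(s,t)\times(\R^N\setminus\Omega)$ tends to zero. In $(s,t)\times\Omega$ we have $v\to u$, $\nabla v\to\nabla u$, and $F_i^\eps\to F_i$ in measure. At each fixed time $v\to u$ in measure in $\Omega$, and $Z\to\mathbf 1_\Omega$ in $L_1(\R^N)$. Vitali's theorem now turns \eqref{moll} into \eqref{cr}.

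\emph{Step 2.} In the general case, let $\chi$ be a smooth radially non-increasing cut-off, equal to $1$ for $|X|\le1$ and to $0$ for $|X|\ge2$. Apply Step~1 to $\Phi_j:=\chi(2^{-j}\cdot)\Phi$, $j\ge1$. The growth assumption gives
\[
\big|D^2\Phi_j\,M-\chi(2^{-j}\cdot)D^2\Phi\,M\big|\le C(\Phi)\,j\,\mathbf 1_{\{2^j<|X|<2^{j+1}\}} .
\]
The numbers $\int_s^t\int_{\{2^j<|u|<2^{j+1}\}}|\nabla u|^2$ are summable in $j$, so their products with $j$ tend to zero along a subsequence. Along it, the dissipation terms converge by dominated convergence and the other two terms by monotone convergence. Finally, $\Phi(u(t))$ is integrable for a.e.\ $t$, hence for all $t$ by \eqref{cr}.
\end{proof}

The lemma applies to $\Phi(X)=\sum_j\pi_jL(X_j+\eta)$ for $\eta>0$, since $D^2\Phi\,M=\diag(X_j/(X_j+\eta))S$. As $\nabla u_j=0$ a.e.\ on $\{u_j=0\}$, letting $\eta\to0$ shows that all terms below are finite and
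\begin{equation}\label{ent}
\sum_j\pi_j\int_\Omega L(u_j(t))\dd x+\int_s^t\!\!\int_\Omega\langle S\nabla u,\nabla u\rangle=\sum_j\pi_j\int_\Omega L(u_j(s))\dd x,\qquad0\le s<t .
\end{equation}

\subsection{Proof of Theorem~\ref{T1}}

Property (l1) is \eqref{ent}. For $k>0$, let $\Psi_k$ be the function $\Phi_\phi$ associated with $\phi(s)=(s-k)_+$. Set $w:=W(u)$ and $E_k(t):=\int_\Omega\Psi_k(u(t))\dd x$, which is finite by (l1) and Lemma~\ref{A3}.

Choose $\phi_j\in\mathcal C$ with $\phi_j''\in C_c^\infty((0,\infty))$ and $\phi_j'\nearrow\mathbf 1_{(k,\infty)}$. By Proposition~\ref{A2}, Lemma~\ref{chain} applies to $\Phi_{\phi_j}$, and the integrand of the dissipation is at least $\phi_j'(w)|\nabla w|^2/C$. Monotone convergence gives
\begin{equation}\label{key}
E_k(t)+\frac1C\int_s^t\|\nabla(w-k)_+\|_2^2\le E_k(s),\qquad0\le s<t .
\end{equation}
Each $\phi\in\mathcal C$ satisfies $\phi(s)=\int_{(0,\infty)}(s-k)_+\,\phi''(\mathrm dk)$, so that $\Phi_\phi=\int\Psi_k\,\phi''(\mathrm dk)$. Hence (l2) follows from \eqref{key} and Tonelli's theorem. By Lemma~\ref{A3}, $E_k(t)=0$ if and only if $\|w(t)\|_\infty\le k$, which gives (l3).

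We turn to (l4) and first prove the following claim. There is $C_1>0$ such that, if
\[
|\{w(s)>k\}|\le\omega\le|\Omega|/2\quad\text{for all }s\ge s_0,\qquad\text{and}\qquad\tau k\ge C_1\omega^{2/N},
\]
then
\begin{equation}\label{step}
|\{w(s)>k'\}|\le\frac{C_1k\,\omega^{1+2/N}}{\tau(k'-k)^2},\qquad s\ge s_0+\tau,\quad k<k'\le2k .
\end{equation}
Put $v:=(w-k)_+$, $z:=E_k/(k\omega)$, and $\zeta:=\|v\|_2^2/(k^2\omega)$. Lemma~\ref{A3} gives $\Psi_k(u)\lesssim v+k^{-1/2}v^{3/2}$. By H\"older's inequality, $z\lesssim\zeta^{1/2}+\zeta^{3/4}$, that is, $\zeta\gtrsim\min\{z^2,z^{4/3}\}$ for $s\ge s_0$. The Sobolev--Poincar\'e inequality in $W_1^1(\Omega)$, applied to $v^2$, gives $\|v\|_2^2\lesssim\omega^{2/N}\|\nabla v\|_2^2$. By \eqref{key}, $z$ is thus non-increasing with
\[
z'\le-C^{-1}k\omega^{-2/N}\min\{z^2,z^{4/3}\}\quad\text{a.e.\ in }(s_0,\infty).
\]
Since $\int_z^\infty\mathrm dr/\min\{r^2,r^{4/3}\}\le3+1/z$, we get $3+1/z(s)\ge\tau k\omega^{-2/N}/C$ for $s\ge s_0+\tau$. If $C_1$ is large, it follows that $E_k(s)\lesssim\omega^{1+2/N}/\tau$. Lemma~\ref{A3} also gives $\Psi_k(u)\gtrsim(k'-k)^2/k$ on $\{w>k'\}$, and \eqref{step} follows.

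Mass is conserved, so $|\{w(s)>k\}|\le\omega_0:=C_0\cM/k$ for all $s\ge0$. Fix $t>0$ and choose $k$ such that
\begin{equation}\label{kk}
\omega_0\le|\Omega|/2,\qquad tk\ge16\cdot8^{N/2}C_1\omega_0^{2/N}.
\end{equation}
Let $k_j:=(2-2^{-j})k$, $t_j:=(1-2^{-j})t$, and $\omega_j:=8^{-Nj/2}\omega_0$. If $|\{w(s)>k_j\}|\le\omega_j$ for $s\ge t_j$, then \eqref{step} yields
\[
|\{w(s)>k_{j+1}\}|\le\frac{16C_1\omega_0^{2/N}}{tk}\,\omega_j\le\omega_{j+1},\qquad s\ge t_{j+1}.
\]
By induction, $w(t)\le2k$ a.e. Since \eqref{kk} holds for $k=C(\cM+\cM^{2/(N+2)}t^{-N/(N+2)})$ and $W(X)\asymp|X|$, this proves (l4). \qed

\section{Existence of weak solutions: measure data}\label{S3}

\begin{proof}[Proof of Theorem~\ref{T3}]
Let $u_j^{in}$ be bounded non-negative functions with total mass $\cM$ that converge weakly to $u^{in}$. By \cite[Theorem~1.1]{LM23}, under \eqref{abcd} each bounded non-negative initial value gives rise to a bounded weak solution. Denote these solutions by $u_j$.

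For $0<s<T$, (l4) bounds $u_j$ in $L_\infty((s,T)\times\Omega)$. Then \eqref{ent} bounds $u_j$ in $L_2((s,T),H^1)$, and \eqref{weak} bounds $\partial_tu_j$ in $L_2((s,T),(H^1)')$. By the Aubin--Lions lemma and a diagonal argument, a subsequence converges to some $u$ in $L_2((s,T)\times\Omega)$, in $C([s,T],(H^1)')$, and weakly in $L_2((s,T),H^1)$, for all such $s$ and $T$. Hence $u(s+\cdot)$ is a bounded weak solution, and (l4) holds.

It remains to identify the initial value. We have
\[
\langle SM(X)\xi,\xi\rangle=cX_1(\bA\xi)_1^2+bX_2(\bA\xi)_2^2,\qquad\text{so that}\qquad|M(X)\xi|^2\lesssim|X|\langle SM(X)\xi,\xi\rangle .
\]
Lemma~\ref{chain} with $\Phi(X)=\langle SX,X\rangle$ and (l4) give, for $s\le1$,
\[
\int_s^{2s}\!\!\int_\Omega|M(u_j)\nabla u_j|\lesssim(s\cM)^{1/2}\|u_j(s)\|_2\le C(\cM)\,s^{1/(N+2)} .
\]
Summing over dyadic intervals, we find $|\int_\Omega(u_j(t)-u_j^{in})\psi|\le C(\cM)t^{1/(N+2)}\|\nabla\psi\|_\infty$ for $t\le1$ and $\psi\in C^1(\bar\Omega)$. We conclude by letting $j\to\infty$ and then $t\to0$.
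\end{proof}

\section{Thin horns: $N\ge2$}\label{S4}

A \emph{wave} is a smooth solution $U$ to \eqref{hyp} on $[0,T]\times[x_*,\infty)$ that has positive components and is constant for large $x$.

\begin{proposition}\label{horn}
Let $N\ge2$, let $U$ be a wave, and let $x_0>x_*$, $\Lambda>0$, $\eta>0$. There are a bounded smooth domain $\Omega\subset\R^N$ and a function $u^{in}\in C^\infty(\bar\Omega)$ with values in the range of $U(0,\cdot)$ such that every weak solution to \eqref{sys} with $|u|\le\Lambda$ satisfies $|u-U(T,x_0)|<\eta$ on a set of positive measure.
\end{proposition}

We may assume that $x_0=0$. Choose $\bar x>1$ such that $U$ is constant for $x\ge\bar x-1$, and set $I:=(0,\bar x)$. In this section, constants also depend on $U$ and $\Lambda$. We begin with a one-dimensional problem, which we treat by the relative entropy method, see \cite{LMws} for its use for \eqref{sys}.

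\begin{lemma}\label{visc}
Let $u\in L_2((0,T),H^1(I))$ be non-negative and weakly continuous in time, with $|u|\le\Lambda$, $u(0)=U(0)$, and
\begin{equation}\label{1d}
\frac{\mathrm d}{\mathrm dt}\int_Iu\psi\dd x=\int_IM(u)\partial_xu\,(\psi-\eps\partial_x\psi)\dd x,\qquad\psi\in H^1(I).
\end{equation}
If $\eps>0$ is small enough, then $\|u(t)-U(t)\|_2\le C\eps$ for $t\in[0,T]$.
\end{lemma}

\begin{proof}
Let $v:=u-U$ and $\cR:=\sum_j\pi_j\int_I[u_j\ln(u_j/U_j)-v_j]\dd x$. Each integrand is comparable to $v_j^2$, so $\cR\asymp\|v\|_2^2$. We test the $j$-th equation with $\ln((u_j+\iota)/U_j)$, let $\iota\to0$, and use $\partial_t\ln U_j=(\bA\partial_xU)_j$. This gives
\[
\cR'=\sum_j\pi_j\int_I\Big[u_j\ln\frac{u_j}{U_j}\,(\bA\partial_xu)_j-v_j(\bA\partial_xU)_j-\eps(\bA\partial_xu)_j\big(\partial_xv_j-v_j\partial_x\ln U_j\big)\Big]\dd x .
\]
Write $|\xi|_S^2:=\langle S\xi,\xi\rangle$ and $\cD:=\int_I|\partial_xv|_S^2\dd x$. Since $u_j\ln(u_j/U_j)=v_j+O(v_j^2)$,
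\[
\cR'\le\tfrac12|v(\bar x)|_S^2-\tfrac12|v(0)|_S^2-\eps\cD-\eps\int_I\langle S\partial_xU,\partial_xv\rangle+C\int_I(|v|^2+\eps|v|)(1+|\partial_xv|).
\]
As $\partial_xU$ vanishes at $\bar x$, an integration by parts bounds the fourth term by $\frac12|v(0)|_S^2+C(\eps^2+\cR)$.

To control the first term, take $\psi=e^{x/\eps}$ in \eqref{1d}. Then $\int_Ie^{x/\eps}u\dd x$ is constant in time, and therefore $|\eps^{-1}\int_Ie^{(x-\bar x)/\eps}v\dd x|\le Ce^{-1/\eps}$. Integrating by parts,
\[
|v(\bar x)|_S\le\int_Ie^{(x-\bar x)/\eps}|\partial_xv|_S\dd x+Ce^{-1/\eps}\le(\eps\cD/2)^{1/2}+Ce^{-1/\eps},
\]
so that $\frac12|v(\bar x)|_S^2\le\frac\eps2\cD+C\eps^2$.

Finally, $\int_I|v|^2|\partial_xv|\lesssim\cR^{3/4}\cD^{3/4}+\cR\cD^{1/2}$ by the Gagliardo--Nirenberg inequality. Young's inequality leads to
\[
\cR'\le C\big(\eps^2+\cR+\eps^{-1}\cR^2+\eps^{-3}\cR^3\big),\qquad\cR(0)=0 .
\]
As long as $\cR\le\eps^{3/2}$, we have $\cR'\le C(\eps^2+\cR)$ and hence $\cR\le C\eps^2$. For small $\eps$ this persists up to time $T$.
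\end{proof}

\begin{proof}[Proof of Proposition~\ref{horn}]
By Lemma~\ref{visc} and the continuity of $U$, we can fix $\eps$ so that every function $u$ as in that lemma satisfies $|u-U(T,0)|<\eta$ on a subset of $(0,T)\times I$ of positive measure. For small $\delta>0$, let $\Omega_\delta$ be a smooth domain consisting of the horn
\[
\big\{(x,x')\in\bar I\times\R^{N-1}:\ |x'|<\delta e^{x/((N-1)\eps)}\big\}
\]
and of two caps of diameter $O(\delta)$ closing its ends. Let $u^{in}(x,x'):=U(0,x)$. Suppose that, for a sequence $\delta\to0$, there are weak solutions $u_\delta$ on $\Omega_\delta$ with $|u_\delta|\le\Lambda$ and $|u_\delta-U(T,0)|\ge\eta$ a.e. By \eqref{ent},
\begin{equation}\label{thin}
\int_0^\infty\!\!\int_{\Omega_\delta}|\nabla u_\delta|^2=O(\delta^{N-1}).
\end{equation}
For $x\in I$, let $\bar u_\delta(t,x)$ be the mean of $u_\delta(\eps t,x,\cdot)$ over the cross-section. By \eqref{thin}, $\bar u_\delta$ is bounded in $L_2((0,T),H^1(I))$. Poincar\'e's inequality on the sections shows that the mean square of $u_\delta(\eps\,\cdot)-\bar u_\delta$ over the horn and over $(0,T)$ is $O(\delta^2)$. It also shows that the sectional mean of $M(u_\delta)\partial_xu_\delta$ differs from $M(\bar u_\delta)\partial_x\bar u_\delta$ by $O(\delta)$ in $L_1((0,T)\times I)$.

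In \eqref{weak}, take a test function $\vartheta\in C^1(\R)$ of the variable $x$ alone. The caps contribute $o(\delta^{N-1})$ by \eqref{thin}. Hence, uniformly in $t\in[0,T]$,
\[
\int_Ie^{x/\eps}\big(\bar u_\delta(t)-U(0)\big)\vartheta\dd x+\eps\int_0^t\!\!\int_Ie^{x/\eps}M(\bar u_\delta)\partial_x\bar u_\delta\,\vartheta'\dd x\dd s=o(1).
\]
It follows that, along a subsequence, $\bar u_\delta(t)$ converges weakly in $L_2(I)$ for every $t$ to a weakly continuous limit $u(t)$. By the $L_2(H^1)$-bound, the convergence is strong in $L_2((0,T)\times I)$. Passing to the limit and choosing $\vartheta=e^{-x/\eps}\psi$, we see that $u$ is as in Lemma~\ref{visc}. But $|u-U(T,0)|\ge\eta$ a.e., a contradiction. Hence $\Omega=\Omega_\delta$ has the required property for small $\delta$.
\end{proof}

\section{Proofs of Theorems~\ref{T2} and~\ref{T4}}\label{S5}

\begin{proof}[Proof of Theorem~\ref{T2}]
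Apply Lemma~\ref{B1} to $X$ and $(W(X)/W(Y))Y$, with $\sigma$ small. We obtain a wave with $U(0,\cdot)\le Y$ and $U(T,x_0)=X$. By (l3), all weak solutions with $u^{in}\le Y$ are bounded by a constant $\Lambda$ depending only on $Y$ and $\bA$. Proposition~\ref{horn} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C1}]
For \eqref{tfm} we have $c=d$ and $A(\theta)=B(\theta)+\theta$, so the constant $K$ of Lemma~\ref{A1} is the one in \eqref{K}. Thus \eqref{new} follows from (l3) and Lemma~\ref{A1}(c). Given $0<K'<K$, the points $X=(\eta,K')$ and $Y=(1,\eta)$ satisfy $W(X)\le K\eta+K'<K\le W(Y)$ for small $\eta$. Theorem~\ref{T2} shows that a constant valid for all domains is at least $(K'-\eta)/(1+\eta)$. Let $\eta\to0$ and $K'\to K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
Lemma~\ref{B2} provides a wave with $|U(0,\cdot)|\le1$ and $|U(T,x_0)|\ge\Lambda+1$. Apply Proposition~\ref{horn} with $\eta=1$.
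\end{proof}

\appendix

\section{Properties of the functions $W$ and $\Phi_\phi$}\label{SA}

We assume \eqref{abcd}. The identities
\begin{equation}\label{id}
aB-bA=\kappa(1-\theta),\qquad dA-cB=\kappa\theta
\end{equation}
give
\begin{equation}\label{dl}
\frac{y_1'}{y_1}=\frac{\kappa(1-\theta)}{AB},\qquad\frac{y_2'}{y_2}=-\frac{\kappa\theta}{AB},\qquad\ell_X'=\frac{\kappa m}{AB}\big[(1-\theta)AX_1-\theta BX_2\big].
\end{equation}
Fix a compact interval $J_0\subset J$ containing $[0,1]$ in its interior. Outside $J_0$, the numbers $\theta$ and $\theta-1$ have the same sign and size comparable to $1+|\theta|$. Thus, for $X\in[0,\infty)^2$,
\begin{equation}\label{dl2}
|\ell_X'|\lesssim\frac{(1+|\theta|)\ell_X}{AB}\ \text{ in }J,\qquad|\ell_X'|\gtrsim\frac{(1+|\theta|)\ell_X}{AB}\gtrsim\Big(\frac1A+\frac1B\Big)\ell_X\ \text{ in }J\setminus J_0 .
\end{equation}

\begin{lemma}\label{A1}
Let $X\in[0,\infty)^2\setminus\{0\}$ and $K:=\exp\int_0^1\ln(A/B)\dd\theta$.
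\begin{itemize}
\item[(a)] The function $\ell_X$ increases up to a point $\theta_X\in[0,1]$, decreases afterwards, and tends to zero at both ends of $J$. For $0<k<W(X)$,
\begin{equation}\label{log}
\int_{\{\ell_X>k\}}\Big(\frac1A+\frac1B\Big)\dd\theta\lesssim1+\ln\frac{W(X)}k .
\end{equation}
\item[(b)] $W$ is differentiable at $X$, and $DW(X)=y(\theta_X)$ is a left eigenvector of $M(X)$ for its largest eigenvalue $\lambda_+$. A corresponding right eigenvector is $r=(bA(\theta_X)X_1,cB(\theta_X)X_2)$.
\item[(c)] $\max\{(c/d)X_1+X_2,KX_1\}\le W(X)\le KX_1+X_2$.
\end{itemize}
\end{lemma}

\begin{proof}
The bracket in \eqref{dl} is a polynomial of degree at most two. In $J$ it is positive for $\theta<0$ and negative for $\theta>1$, and it equals $cX_1$ at $0$ and $-bX_2$ at $1$. It therefore has exactly one zero $\theta_X$ in $J$. The function $1/A+1/B$ is not integrable at either end of $J$, whether that end is finite or not. So the rest of (a) follows from \eqref{dl2}.

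Since the maximum in \eqref{def} is attained at a single point, $W$ is differentiable at $X$ with gradient $y(\theta_X)$. At $\theta=\theta_X$ we have $(AX_1,BX_2)=\lambda(\theta,1-\theta)$ with $\lambda=AX_1+BX_2$. This gives $M^{\mathsf T}y=\lambda y$ and $Mr=\lambda r$. As $y$ is positive, $\lambda=\lambda_+$ by the Perron--Frobenius theorem.

By \eqref{dl}, $\max y_2=y_2(0)=1$ and $\max y_1=y_1(1)$. The derivative of $\theta\ln y_1+(1-\theta)\ln y_2$ is $\ln(A/B)$, so $y_1(1)=K$. Together with $y(0)=(c/d,1)$, this proves (c).
\end{proof}

\begin{proposition}\label{A2}
Let $\phi\in\mathcal C$ with $\phi''\in C_c^\infty((0,\infty))$. Then $\Phi:=\Phi_\phi$ is smooth on $[0,\infty)^2$ and $|D\Phi(X)|\le C(\phi)\ln(2+|X|)$. The matrix $D^2\Phi\,M$ is symmetric and bounded on $[0,\infty)^2$, and
\begin{equation}\label{coer}
\langle D^2\Phi(X)M(X)\xi,\xi\rangle\gtrsim\phi'(W(X))\,\langle DW(X),\xi\rangle^2,\qquad X\ne0,\ \xi\in\R^2,
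\end{equation}
with a constant independent of $\phi$.
\end{proposition}

\begin{proof}
The function $\phi$ vanishes near zero and $y\to0$ at the ends of $J$. For bounded $X$, the integral defining $\Phi$ is thus over a compact interval, and $\Phi$ is smooth. We have $D\Phi=\int_J\phi'(\ell_X)(1/B,1/A)\dd\theta$, so the gradient bound follows from \eqref{log}. Next,
\[
H:=D^2\Phi(X)=\int_J\phi''(\ell_X)\,y\otimes y\,\frac{\mathrm d\theta}{mAB},\qquad HM=\int_J\phi''(\ell_X)\,y\otimes M^{\mathsf T}y\,\frac{\mathrm d\theta}{mAB},
\]
where $M^{\mathsf T}y=m(aAX_1+cBX_2,\,bAX_1+dBX_2)$. By \eqref{id} and \eqref{dl},
\[
(HM)_{12}-(HM)_{21}=-\int_J\phi''(\ell_X)\ell_X'\dd\theta=0 .
\]
Since $|y|\lesssim m(1+|\theta|)$ and $|M^{\mathsf T}y|\lesssim\ell_X$, it follows from \eqref{dl2} that
\[
|HM|\lesssim\int_{J_0}\phi''(\ell_X)\ell_X\dd\theta+\int_{J\setminus J_0}\phi''(\ell_X)|\ell_X'|\dd\theta\le C(\phi).
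\]

We now prove \eqref{coer}. The eigenvalues of $M(X)$ satisfy $0\le\lambda_-<\lambda_+\asymp|X|$. Write $\xi=\sigma r+\xi'$, where $r$ is as in Lemma~\ref{A1}(b) and $\sigma=\langle DW,\xi\rangle/\langle DW,r\rangle$. Then $M\xi'=\lambda_-\xi'$, and the symmetry of $HM$ forces $\langle Hr,\xi'\rangle=0$. The matrix $H$ is positive semidefinite with non-negative entries, and $r_j\asymp X_j$. Therefore
\[
\langle HM\xi,\xi\rangle\ge\lambda_+\sigma^2\langle Hr,r\rangle\gtrsim\frac{\langle HX,X\rangle}{|X|}\langle DW,\xi\rangle^2 .
\]
By \eqref{dl2},
\[
\langle HX,X\rangle=\int_J\phi''(\ell_X)\frac{\ell_X(AX_1+BX_2)}{AB}\dd\theta\gtrsim\int_J\phi''(\ell_X)|\ell_X'|\,\frac{AX_1+BX_2}{1+|\theta|}\dd\theta .
\]
According to \eqref{id}, $B\gtrsim1+|\theta|$ for $\theta\le\theta_X$ and $A\gtrsim1+|\theta|$ for $\theta\ge\theta_X$. On each of these two parts of $J$, the integral of $\phi''(\ell_X)|\ell_X'|$ equals $\phi'(W(X))$. Hence $\langle HX,X\rangle\gtrsim|X|\phi'(W(X))$, and \eqref{coer} follows.
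\end{proof}

\begin{lemma}\label{A3}
Let $k>0$ and $X\in[0,\infty)^2$. If $W(X)\le k$, then $\Psi_k(X)=0$. Otherwise,
\[
\frac{(W(X)-k)^2}{W(X)}\lesssim\Psi_k(X)\lesssim(W(X)-k)\Big(1+\ln\frac{W(X)}k\Big).
\]
\end{lemma}

\begin{proof}
We have $\Psi_k(X)=\int_{\{\ell_X>k\}}(1-k/\ell_X)(X_1/B+X_2/A)\dd\theta$. The first assertion and the upper bound follow from Lemma~\ref{A1}(a). For the lower bound, note that $|\ell_X'|\lesssim W(X)$ on $[0,1]$. Thus $\ell_X-k\ge(W(X)-k)/2$ on a subinterval of $[0,1]$ of length at least $(W(X)-k)/(CW(X))$.
\end{proof}

Integrating the upper bound against $\phi''$ shows that $\Phi_\phi$ is finite for each $\phi\in\mathcal C$. For $\phi(s)=s^n$ with an integer $n\ge2$, we get
\[
\Phi_\phi(X)=\sum_{j=0}^n\binom njI_jX_1^jX_2^{n-j},\qquad I_j:=\int_Jy_1^jy_2^{n-j}\frac{\mathrm d\theta}{mAB}.
\]
Integrating $(y_1^jy_2^{n-1-j})'$ over $J$ and using \eqref{id} and \eqref{dl} gives
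\[
[bj+d(n-1-j)]I_{j+1}=[aj+c(n-1-j)]I_j,
\]
which is the recursion defining the polynomials of \cite{LM22,LM23}.

\section{An auxiliary hyperbolic system}\label{SB}

We use the classical theory of strictly hyperbolic systems in one space dimension \cite{Ho,LY}. Smooth data, together with smooth compatible data on an inflow boundary if there is one, give a unique smooth solution in their domain of determinacy. This solution persists as long as it stays in a compact subset of $(0,\infty)^n$ and its $x$-derivative stays bounded. For \eqref{hyp} we have $\partial_t\ln U_j=(\bA\partial_xU)_j$, so on bounded time intervals the second condition implies the first.

\subsection{Two layers}

\begin{lemma}\label{B1}
Assume \eqref{abcd}. Let $X,Y\in(0,\infty)^2$ with $W(X)=W(Y)$, and let $\sigma>0$. There is a wave with $U(0,\cdot)\le Y+(\sigma,\sigma)$ and $U(T,x_0)=X$ for some $x_0>x_*$.
\end{lemma}

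\begin{proof}
If $X=Y$, take a constant. Otherwise, we may assume that $X_1<Y_1$ and $X_2>Y_2$, because $W$ is increasing in each variable and exchanging the two components only multiplies $W$ by a constant. We may also take $\sigma$ small. Constants below depend on $X$ and $Y$ but not on $\sigma$.

\emph{Step 1: an explicit solution.} The function
\[
U^*(t,x):=\Big(\frac{x}{a(1-t)},\ Y_2(1-t)^{-c/a}\Big),\qquad0\le t<1,\ x>0,
\]
solves \eqref{hyp}. We have $U^*(0,x_1)=Y$ for $x_1:=aY_1$, and $U^*(T,x_0)=X$ for some $T\in(0,1)$ and $x_0\in(0,x_1)$. Since $W(U^*)$ increases in $t$ and in $x$, its level set $\{W(U^*)=W(Y)\}$ contains a curve $\Gamma$ joining $(0,x_1)$ to $(T,x_0)$. By Lemma~\ref{A1}(b), $\Gamma$ is a fast characteristic, that is, it has speed $-\lambda_+$.

Set $x_*:=x_0/2$. Let $\chi$ be smooth with $0\le\chi\le1$, $\chi=1$ for $x\le x_1$, and $\chi=0$ for $x\ge x_1+a\sigma$. Let $U$ solve \eqref{hyp} for $x\ge x_*$ with
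\[
U(0,x)=\Big(\frac1a\int_0^x\chi,\ Y_2\Big)\le Y+(\sigma,0).
\]
All characteristics move to the left. So no boundary condition is needed, $U=U^*$ to the left of $\Gamma$, and $U$ is constant for $x\ge x_1+a\sigma$. It remains to show that $U$ exists up to time $T$.

\emph{Step 2: equations for the gradient.} Decompose $(1,0)=v_++v_-$ into eigenvectors of $M(U)$ for $\lambda_\pm$. Neither of them vanishes. They are $S$-orthogonal because $SM$ is symmetric, and hence bounded. Write
\[
a(1-t)\partial_xU=\alpha_+v_++\alpha_-v_-,\qquad\cD_\pm:=a(1-t)(\partial_t-\lambda_\pm\partial_x),
\]
so that $\alpha_\pm=\chi$ at $t=0$. Let $w_\pm$ be local Riemann invariants, whose gradients are left eigenvectors for $\lambda_\pm$. Then $\cD_\pm[w_\pm(U)]=0$ and $\alpha_\pm=a(1-t)\partial_x[w_\pm(U)]/(\partial_1w_\pm)(U)$. Differentiating, and using $\cD_\pm U=(\lambda_\mp-\lambda_\pm)\alpha_\mp v_\mp$, we find
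\[
\cD_\pm\alpha_\pm=\alpha_\pm(-a+\gamma_\pm\alpha_\pm+\tilde\gamma_\pm\alpha_\mp),\qquad\gamma_\pm:=\langle D\lambda_\pm,v_\pm\rangle,
\]
with smooth functions $\tilde\gamma_\pm$ of $U$. The solutions $U^*$, with $Y_2$ arbitrary, have $\alpha_\pm\equiv1$ and take all values in $(0,\infty)^2$. Hence $\tilde\gamma_\pm=a-\gamma_\pm$ and
\begin{equation}\label{al}
\cD_\pm\alpha_\pm=\alpha_\pm\big[\gamma_\pm(\alpha_\pm-1)+(a-\gamma_\pm)(\alpha_\mp-1)\big].
\end{equation}

We claim that $\gamma_-<a$. Write $v:=v_-=(v_1,v_2)$ and $(p,q):=\bA v$. Then $Sv=(cp,bq)$ is a left eigenvector for $\lambda_->0$, and $(U_1p,U_2q)=\lambda_-v$. By $S$-orthogonality,
\[
cp=\langle Sv,(1,0)\rangle=\langle Sv,v\rangle=cpv_1+bqv_2 .
\]
So $p>0$ and $v_1>0$. As $v$ is orthogonal to $DW$, we get $v_2<0$, and then $q<0$ and $v_1<1$. Consequently,
\[
\gamma_-=\frac{\langle Sv,M(v)v\rangle}{\langle Sv,v\rangle}=\frac{cp^2v_1+bq^2v_2}{cp}<pv_1<av_1^2<a .
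\]

\emph{Step 3: a priori bound.} By \eqref{al}, $\alpha_\pm\ge0$. Consider a time interval $[0,t_1]\subset[0,T]$ on which $U$ exists and $\alpha_\pm\le2$. There $|\partial_xU|\le C$ and $U$ stays in a fixed compact subset of $(0,\infty)^2$. Let $\Sigma$ be the strip between $\Gamma$ and the fast characteristic issued from $x_1+a\sigma$. Its width is $O(\sigma)$, and slow characteristics cross it from left to right in a time $O(\sigma)$. Since $\alpha_-=1$ on $\Gamma$, we get $\alpha_-=1+O(\sigma)$ in $\Sigma\cap\{t\ge C\sigma\}$. For $t\le C\sigma$ we have $\alpha_+\le1+O(\sigma)$. Gronwall's lemma along fast characteristics then gives $\alpha_+\le1+O(\sigma)$ in $\Sigma$.

To the left of $\Sigma$ we have $\alpha_+=1$, and to its right $\alpha_+=0$. As $a-\gamma_->0$, it follows from \eqref{al} that $\cD_-\alpha_-\le\gamma_-\alpha_-(\alpha_--1)+C\sigma$ everywhere, whence $\alpha_-\le1+O(\sigma)$. For small $\sigma$, the value $2$ is therefore never reached, and $U$ exists on $[0,T]$.
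\end{proof}

\subsection{Three layers}

\begin{lemma}\label{B2}
Assume \eqref{three} and \eqref{conc}. For each $\Lambda>0$ there is a wave with $|U(0,\cdot)|\le1$ and $|U(T,x_0)|\ge\Lambda$ for some $x_0>x_*$.
\end{lemma}

\begin{proof}
We reverse time and construct a solution to $\partial_tV+M(V)\partial_xV=0$ that is eventually much smaller than it is initially.

\emph{Step 1: spectral properties.} Here $S=(\rho_{\max\{j,k\}})$ and
\[
\langle S\xi,\xi\rangle=(\rho_1-\rho_2)\xi_1^2+(\rho_2-\rho_3)(\xi_1+\xi_2)^2+\rho_3(\xi_1+\xi_2+\xi_3)^2 .
\]
Thus $S^{-1}$ is tridiagonal with non-zero entries next to the diagonal. For $X\in(0,\infty)^3$, the matrix $M(X)^{-1}$ is similar to a positive definite Jacobi matrix, so $M(X)$ has simple eigenvalues $0<\lambda_1<\lambda_2<\lambda_3=:\lambda$. Set $\nu_i:=\lambda_i/\lambda$. Let $r_i$ be smooth right eigenvectors, homogeneous of degree zero, and let $l_i$ be the dual basis. By the Perron--Frobenius theorem we may take $r_3$ and $l_3$ positive. Then $D\lambda\,r_3=l_3M(r_3)r_3>0$, and we normalize $D\lambda\,r_3=1$.

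Let $E:=\bA^{-1}(1,1,1)$. The three quotients in \eqref{conc} are $E_1$, $E_1+E_2$, and $E_1+E_2+E_3$, so $E$ is positive. We have $M(X)E=X$ for all $X$, and hence $\lambda(E)=1$ and $r_3(E)=E$. On the surface $\{\lambda(v)=1\}$, define
\[
\cL(v):=\sum_j\mu_j\Big(v_j-E_j-E_j\ln\frac{v_j}{E_j}\Big),\qquad h(v):=\sum_j\mu_j(E_j-v_j).
\]
The sublevel sets of $\cL$ are compact in $(0,\infty)^3$. Since $h(v)=\langle SE,E\rangle-\langle SM(v)E,E\rangle$, Rayleigh's principle gives $h(v)>0$ unless $v=E$. From $r_{3,j}/v_j=(\bA r_3)_j$ and the symmetry of $S$ we obtain
\begin{equation}\label{lya}
D\cL(v)(v-r_3(v))=-h(v).
\end{equation}

\emph{Step 2: a descending path.} Let $\theta_j:=l_{3,j}X_j/(l_3X)$ and $A_k(\theta):=\sum_j\theta_ja_{jk}$. The equation $l_3M=\lambda l_3$ reads $X_k=\lambda\theta_k/A_k(\theta)$. So $(\lambda,\theta)$, with $\theta$ in the open simplex, are global coordinates on $(0,\infty)^3$, and
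\[
\frac{l_3\,\mathrm dX}{l_3X}=\mathrm d\ln\lambda-\varpi,\qquad\varpi:=\sum_k\theta_k\,\mathrm d\ln A_k .
\]
On the simplex,
\[
\mathrm d\varpi=\Big(\frac{a_{21}-a_{31}}{A_1}+\frac{a_{32}-a_{12}}{A_2}+\frac{a_{13}-a_{23}}{A_3}\Big)\mathrm d\theta_1\wedge\mathrm d\theta_2 .
\]
The linear forms $A_k$ are independent, and $a_{13}\ne a_{23}$ because $\mu_1\ne\mu_2$. Hence $\mathrm d\varpi\not\equiv0$, and there is a smooth loop based at $\theta(E)$ along which $\int\varpi<0$. Given $\delta>0$, we run through this loop sufficiently many times and solve $\mathrm d\ln\lambda=\varpi$. This produces a smooth curve $\bar V:\R\to(0,\infty)^3$ with
\[
l_3(\bar V)\bar V'=0,\qquad\bar V=E\ \text{ on }(-\infty,0],\qquad\bar V=\delta_1E\ \text{ on }[1,\infty),\qquad\delta_1\le\delta .
\]
In Steps~3 and~4, constants depend on $\bar V$ but not on the small parameter $\eta>0$.

\emph{Step 3: data and characteristic equations.} Put $x_\eta:=2\exp(1/\eta)$. Let $\chi$ be smooth and non-increasing, equal to $1$ on $(0,1]$, to $\eta$ on $[2,x_\eta]$, and to $0$ on $[2x_\eta,\infty)$. Let $V$ be the solution for $t\ge1$ and $x>0$ with
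\[
V(1,x)=\exp\Big(\int_1^x\chi(z)\frac{\mathrm dz}z\Big)\,\bar V\big(\eta\ln(x/2)\big).
\]
The exponential factor is at most $11$. Characteristics now move to the right. Thus $V=xE/t$ for $x\le1$, and $V=\delta_2E$ with $\delta_2\le11\delta$ for large $x$. Write $\lambda$ for $\lambda(V)$, and set
\[
x\partial_xV=\lambda\sum_i\beta_ir_i,\qquad\hat\beta:=\max\{|\beta_1|,|\beta_2|\},\qquad v:=\frac V\lambda,\qquad s:=\frac tx,\qquad\cD_i:=\frac x\lambda(\partial_t+\lambda_i\partial_x).
\]
At $t=1$ we have $0\le\beta_3\le1$, $\hat\beta\le C\eta$, and $s\lambda\le1$. Moreover, $\beta_3=1$ for $x\le1$, $\beta_3\ge\eta/C$ for $x\le x_\eta$, and $\hat\beta=0$ for $x\ge x_\eta$. Fix constants $\lambda_*$, $\lambda^*$, $\cL_0$ such that, at $t=1$, $\lambda\le\lambda^*$ and $\cL(v)\le\cL_0$ everywhere, and $\lambda\ge2\lambda_*>0$ for $x\ge1$.

The components $w_i:=l_i\partial_xV=\lambda\beta_i/x$ satisfy John's equations \cite{Jo}
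\[
(\partial_t+\lambda_i\partial_x)w_i=-\sum_{j,k}\big[\delta_{ij}D\lambda_i\,r_k+(\lambda_j-\lambda_k)\,l_i(Dr_j\,r_k)\big]w_jw_k,
\]
whose coefficients are homogeneous of degree zero. At $E$, homogeneity gives $Dr_j\,r_3=0$ and $D\lambda_i\,r_3=\nu_i$. Differentiating $Mr_3=\lambda r_3$ and using $M(r_k)E=r_k$ gives $(1-\nu_i)l_i(Dr_3\,r_k)=\delta_{ik}$ at $E$, for $i,k\le2$. So the coefficient of $w_3w_j$ in the $i$-th equation is $-(1+\nu_i)\delta_{ij}$ at $E$, for $i,j\le2$. We also have $\cD_iV=\lambda\sum_j(\nu_i-\nu_j)\beta_jr_j$. Using \eqref{lya}, we obtain, for $v$ in a compact set,
\begin{gather}
\cD_i\ln\lambda=-(1-\nu_i)\beta_3+O(\hat\beta),\qquad\cD_i\cL(v)=-(1-\nu_i)\beta_3h(v)+O(\hat\beta),\qquad\cD_is=\frac{1-\nu_is\lambda}{\lambda},\label{c1}\\
\cD_3\beta_3=\beta_3(1-\beta_3)+O\big(\hat\beta|\beta_3|+\hat\beta^2\big),\label{c2}\\
\cD_i\beta_i=\nu_i\beta_i+\beta_3\sum_{j\le2}\mathcal G_{ij}(v)\beta_j+O(\hat\beta^2),\qquad i=1,2,\label{c3}
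\end{gather}
where $\mathcal G$ is smooth and $\mathcal G_{ij}(E)=-2\nu_i(E)\delta_{ij}$. Let $\Gamma$ be the $2$-characteristic issued from $(1,x_\eta)$. By \eqref{c3} and Gronwall's lemma, $\hat\beta=0$ to the right of $\Gamma$.

\emph{Step 4: global existence.} Assume that, on a time interval $[1,t_1]$,
\begin{equation}\label{boot}
\hat\beta\le\eta^{2/3},\qquad|\beta_3|\le2,\qquad\lambda\le2\lambda^*,\qquad\cL(v)\le\cL_0+1 .
\end{equation}
We show that these bounds improve when $\eta$ is small, uniformly in $t_1$. The \emph{length} of a piece of $i$-characteristic is measured in the parameter associated with $\cD_i$.

\emph{(i) Fast characteristics.} On a $3$-characteristic issued from $x\ge x_\eta$ we have $\hat\beta=0$, so $\lambda$ is constant and $0\le\beta_3\le1$. On the others, \eqref{c2} reads $\cD_3\beta_3=\beta_3(1-\beta_3+O(\eta^{1/3}))$ as long as $\beta_3\ge\eta/C$. Hence $\eta/C\le\beta_3\le1+C\eta^{1/3}$ on them. Furthermore, $\beta_3\ge3/4$ after a length $C|\ln\eta|$, and from the start if the characteristic is issued from $x\le1$. By \eqref{c1}, $\lambda$ needs a length at least $\eta^{-2/3}/C$ to be halved. Therefore
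\[
\beta_3\ge3/4\quad\text{wherever }\lambda\le\lambda_* .
\]
Next, $\cD_3(s\lambda)=1-s\lambda+O(\eta^{2/3})s\lambda$, so that $s\lambda\le1+C\eta^{2/3}\le2$. As $\nu_1$ and $\nu_2$ stay away from $1$, we deduce that
\begin{equation}\label{mono}
\cD_is\ge\frac1{C\lambda}\ge\frac1{C'},\qquad i=1,2 .
\end{equation}

\emph{(ii) The state along slow characteristics.} Let $i\le2$ and $s_0:=2/\lambda_*$. By \eqref{mono}, the part of an $i$-characteristic in $\{s\le s_0\}$ is an initial piece of bounded length. On it, $\ln\lambda$ and $\cL(v)$ increase by at most $C\eta^{2/3}$, by \eqref{c1}. In $\{s\ge s_0\}$ we have $\lambda\le\lambda_*$ and $\beta_3\ge3/4$. There $\lambda$ decreases and $\cD_i\cL(v)\le-h(v)/C+C\eta^{2/3}$. This improves the last two bounds in \eqref{boot}.

Now fix $\eps_0>0$ and let $\eta$ be small accordingly. The same inequalities show that $\cL(v)\le\eps_0$ on the whole characteristic if it is issued from $x\le1$, and beyond a bounded length otherwise. In the second case, $\lambda$ stays bounded away from zero during that length, and so $s\le2/\lambda$ stays bounded. Hence there is $s_1\ge s_0$, independent of $\eta$, such that $\cL(v)\le\eps_0$ in $\{s\ge s_1\}$.

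\emph{(iii) The slow components.} In $\{s\le s_1\}$ we have $|\cD_i\beta_i|\le C\hat\beta$ for $i\le2$. By \eqref{mono} and Gronwall's lemma in the variable $s$, $\hat\beta\le C\eta$ there. In $\{s\ge s_1\}$ we have $3/4\le\beta_3\le2$ and $v$ is close to $E$. If $\eps_0$ is chosen small enough, depending only on $\bA$, then \eqref{c3} gives
\[
\cD_i|\beta_i|\le\tfrac14\nu_1(E)\big(\hat\beta-2|\beta_i|\big),\qquad i=1,2 .
\]
Thus $\sup\hat\beta\le\max\{C\eta,\frac12\sup\hat\beta\}$, that is, $\hat\beta\le C\eta$.

All bounds in \eqref{boot} are improved. For a fixed small $\eta$, the solution $V$ is therefore global and satisfies them for all time.

\emph{Step 5: conclusion.} To the right of $\Gamma$ we have $\hat\beta=0$ and $\beta_3\ge0$, so $V=\lambda E$ with $\lambda\le\delta_2$. Along $\Gamma$, \eqref{mono} gives $\mathrm ds/\mathrm dt\ge s/(Ct)$, so $s\to\infty$. To the left of $\Gamma$, therefore, $\lambda\le2/s$ tends to zero uniformly as $t\to\infty$. Since $a_{jj}V_j\le\lambda$, there is $T>0$ such that $|V(1+T,\cdot)|\le C_*\delta$, where $C_*$ depends only on $\bA$.

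The function $U(t,x):=V(1+T-t,x)$ is a wave on $[0,T]\times[1/2,\infty)$ with $|U(0,\cdot)|\le C_*\delta$ and $U(T,1)=E$. Equation \eqref{hyp} is invariant under $U\mapsto kU(kt,x)$. Taking $k=1/(C_*\delta)$ and $\delta$ small completes the proof.
\end{proof}

\end{document}
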